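\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
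\DeclareMathOperator{\Coim}{Coim}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Filt}{Filt}

\title{Abelian models of Jordan-H\"older exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the Jordan-H\"older property of an exact category is inherited from an abelian category, through an exact functor that is bijective on simple objects. We prove that this always happens for quasi-abelian categories. The result extends Cohn's theorem that semifirs embed in skew fields. We prove the same for hereditary Hom-finite Krull-Schmidt exact categories with a projective generator over an algebraically closed field. There, uniqueness of composition factors alone produces costandard modules and BGG reciprocity, and for an acyclic Ext-quiver it produces a normal bocs. We also classify the Jordan-H\"older torsion-free classes of every abelian length category. Finally, we show that the functor need not exist in global dimension two, and that the Jordan-H\"older property is undecidable for finitely generated exact structures on the representations of the $3$-Kronecker quiver.
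\end{abstract}

\section{Introduction}

The theorem of Jordan (1869) and H\"older (1889) attaches to each finite group a well-defined list of simple groups. Its proof carries over to objects of finite length in any abelian category. For Quillen's exact categories the statement may fail, and it becomes a property that a given category may or may not have.

In the best understood examples this property has a visible cause. Over a quasi-hereditary algebra, the functors $\Hom(-,\nabla(j))$ are exact on $\Delta$-filtered modules and count their factors \cite{DR}. For the projective modules over a finite-dimensional algebra, passing to the top counts the indecomposable summands. In both cases an exact functor transports the question to an abelian category. The subject of this paper is the converse: if composition factors are unique, must there be such a functor?

\bigskip

Composition series in exact categories were studied in \cite{BHLR}. Br\"ustle, Hassoun and Tattar \cite{BHT} proposed two sufficient conditions for the Jordan-H\"older property, the diamond axiom and the Artin-Wedderburn property, and they settled the case of Nakayama algebras. Their work, together with \cite{HSW}, identifies the categories with admissible intersections, or \emph{AI-categories}, as the quasi-abelian categories with the maximal exact structure. Enomoto \cite{En22} showed that the Jordan-H\"older property amounts to freeness of the Grothendieck monoid, and he derived a counting criterion from this. On the structural side, Koenig, K\"ulshammer and Ovsienko \cite{KKO} described categories of $\Delta$-filtered modules by bocses; see also \cite{BKK,Con}. K\"ulshammer \cite{Ku} presents this as a step towards a theory of bound quivers for exact categories, and asks for further Jordan-H\"older categories \cite[Question 27]{Ku}. The construction of \cite{KKO} starts from an order on the simple objects which controls both morphisms and extensions. We assume no such order.

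Here are the main notion and the main results.

\begin{definition}[Definition \ref{model}]
An \emph{abelian model} of an exact category $(\A,\E)$ is an exact functor to an abelian length category which induces a bijection on isomorphism classes of simple objects.
\end{definition}

The first theorem needs no base field, no Krull-Schmidt property and no projective objects.

\begin{theorem}[Theorem \ref{AImain}]
An AI-category in which every object has a composition series is Jordan-H\"older if and only if it has an abelian model.
\end{theorem}

We deduce it from Theorem \ref{realise}, which says that \emph{every} additive function on an AI-category is measured by an exact functor. The method comes from the theory of rank functions of Cohn, Schofield and Crawley-Boevey; see Remark \ref{credit}. For the AI-categories met most often in representation theory we obtain an explicit answer. It does not require the functorial finiteness used in the counting criterion of \cite{En22}.

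\begin{theorem}[Theorem \ref{torf}]
A torsion-free class in an abelian length category is Jordan-H\"older if and only if its simple objects are local and have pairwise non-isomorphic tops.
\end{theorem}

In Section \ref{sec:her} we turn to hereditary exact categories. These need not have kernels, and a different argument is required.

\begin{theorem}[Theorem \ref{hermain}]
Let $(\A,\E)$ be a hereditary Hom-finite Krull-Schmidt exact category over an algebraically closed field $k$, with a projective generator $P$. Regard $\A$ as a category of $\End(P)$-modules. If it is Jordan-H\"older, with simple objects $S_1,\dots,S_n$, then there are modules $N_1,\dots,N_n$ with
\[ \dim\Hom(S_i,N_j)=\delta_{ij}\qquad\text{and}\qquad \Ext^1(S_i,N_j)=0. \]
Consequently $(\A,\E)$ is Jordan-H\"older if and only if it has an abelian model, and the model can be chosen semisimple.
\end{theorem}

Corollary \ref{bocs} turns this into an analogue of Gabriel's description of hereditary algebras. When the Ext-quiver $Q$ is finite and acyclic, the Jordan-H\"older property holds exactly when the category comes from a normal bocs over $kQ$.

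These theorems do not characterise the Jordan-H\"older property in all exact categories, and Section \ref{sec:limits} gives two obstacles to doing so. Proposition \ref{nomodel} exhibits a Jordan-H\"older exact structure of global dimension two, on the representations of a quiver of type $A_3$, which has no abelian model. Moreover, the explicit criterion for Nakayama algebras in \cite{BHT} has no algorithmic counterpart for arbitrary algebras.

\begin{theorem}[Theorem \ref{undec}]
No algorithm decides whether the exact structure generated by a given short exact sequence of representations of the $3$-Kronecker quiver is Jordan-H\"older.
\end{theorem}

\section{Background}

Exact categories are assumed essentially small, and \cite{Bu} is our reference for them. Modules are right modules unless stated otherwise.

\subsection{Composition series and abelian models}

Let $(\A,\E)$ be an exact category. We write $\mono$ for admissible monics and $\epi$ for admissible epics.

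\begin{lemma}\cite[Proposition 7.6]{Bu}\label{obscure}
Let $\A$ be idempotent complete. If $gf$ is an admissible monic, then so is $f$. If $gf$ is an admissible epic, then so is $g$.
\end{lemma}

A non-zero object $S$ is \emph{$\E$-simple} if $A=0$ or $B=0$ in each admissible sequence $A\mono S\epi B$. A \emph{composition series} of $X$ is a chain $0=X_0\mono\cdots\mono X_r=X$ with $\E$-simple quotients. We call $(\A,\E)$ \emph{Jordan-H\"older} if each object $X$ has a composition series, and the number $[X:S]$ of quotients isomorphic to a given $S$ does not depend on the series.

An \emph{additive function} is a map $\ell$ from objects to $\mathbb{N}$ with $\ell(X)=\ell(A)+\ell(B)$ for each admissible sequence $A\mono X\epi B$. Composition series of $A$ and $B$ combine to one of $X$. Hence in a Jordan-H\"older category each $[-:S]$ is an additive function, and the $\E$-simple objects form a basis of the Grothendieck group.

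\begin{definition}\label{model}
An \emph{abelian model} of $(\A,\E)$ is an exact functor $\Phi:\A\to\cL$ to an abelian length category which induces a bijection from the isomorphism classes of $\E$-simple objects to those of simple objects of $\cL$.
\end{definition}

\begin{lemma}\label{easy}
Suppose that every object of $\A$ has a composition series. Let $\Phi$ be an exact functor to an abelian category which sends $\E$-simple objects to simple objects, and non-isomorphic ones to non-isomorphic ones. Then $(\A,\E)$ is Jordan-H\"older and has an abelian model.
\end{lemma}
\begin{proof}
The functor sends composition series to composition series, so the first claim follows from the abelian Jordan-H\"older theorem. For the second, replace the target by the Serre subcategory generated by the images of the $\E$-simple objects.
\end{proof}

\subsection{Finitely presented functors}

Let $\mathcal P$ be an additive category with kernels, and put $hX=\Hom(-,X)$. The functors of the form $\Coker hf$ make up an abelian category $\md\mathcal P$ in which each $hX$ is projective.

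\begin{lemma}\label{euler}
Let $t$ be an integer-valued function on isomorphism classes in $\mathcal P$ with $t(X\oplus Y)=t(X)+t(Y)$. Then
\[ \Coker\big(hf:hX\to hY\big)\longmapsto t(Y)-t(X)+t(\Ker f) \]
is a well-defined function on $\md\mathcal P$, and it is additive on short exact sequences.
\end{lemma}
\begin{proof}
It is the Euler characteristic of the projective resolution $0\to h\Ker f\to hX\to hY$. Schanuel's lemma shows that it is independent of the resolution, and the horseshoe lemma shows that it is additive.
\end{proof}

\section{The AI-categories}

We say that $(\A,\E)$ \emph{has admissible kernels} if every morphism has a kernel and this kernel is an admissible monic. AI-categories have this property \cite[Section 4]{BHT}, and it is all that we use. Such a category is idempotent complete. Each morphism $f:X\to Y$ factors through the third term of an admissible sequence $\Ker f\mono X\epi\Coim f$.

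\subsection{Additive functions come from exact functors}

\begin{definition}
Let $\ell$ be an additive function. The \emph{inner rank} of a morphism $f$ is
\[ \rho(f)=\min\{\ell(Z)\mid f\text{ factors through }Z\}. \]
\end{definition}

\begin{theorem}\label{realise}
Let $(\A,\E)$ have admissible kernels and let $\ell$ be an additive function. There are an exact functor $\Phi:\A\to\cL$ to an abelian category, and an additive function $\lambda$ on $\cL$ vanishing only on zero objects, such that
\[ \lambda(\Phi X)=\ell(X)\qquad\text{and}\qquad\lambda(\im\Phi f)=\rho(f) \]
for all objects $X$ and morphisms $f$. In particular, $\cL$ is a length category.
\end{theorem}
\begin{proof}
Put $\C=\md\A$. Lemma \ref{euler} extends $\ell$ to a function $\chi$ on $\C$ which is additive on short exact sequences. For $g:Z\to Y$ we have
\[ \chi(\Coker hg)=\ell(Y)-\ell(\Coim g). \]
This number may be negative. We therefore pass to
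\[ d(M)=\sup\{\chi(N)\mid N\text{ is a quotient of }M\text{ in }\C\}. \]

Let $f:X\to Y$. The quotients of $\Coker hf$ are the functors $\Coker hg$, where $g:Z\to Y$ is a morphism through which $f$ factors. For such a $g$ we have $\rho(f)\le\ell(\Coim g)\le\ell(Z)$, and some such $g$ has $\ell(Z)=\rho(f)$. Hence
\begin{equation}\label{dformula}
d(\Coker hf)=\ell(Y)-\rho(f).
\end{equation}
In particular $d$ is finite, and $d(hY)=\ell(Y)$.

Let $u:M'\to M$ be a morphism in $\C$. Each quotient of $M$ is an extension of a quotient of $\Coker u$ by a quotient of $M'$. Thus
\begin{equation}\label{subadd}
d(M)\le d(M')+d(\Coker u).
\end{equation}
This gives $d(M_1\oplus M_2)\le d(M_1)+d(M_2)$, and taking direct sums of quotients shows that equality holds.

We may now apply Lemma \ref{euler} a second time, to $\C^{\mathrm{op}}$ and $d$. The category $\D=\md(\C^{\mathrm{op}})$ consists of the functors
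\[ F=\Coker\big(\Hom(u,-):\Hom(M,-)\to\Hom(M',-)\big), \]
and $\lambda(F)=d(M')-d(M)+d(\Coker u)$ is additive on it. By \eqref{subadd}, $\lambda$ is non-negative. So the objects on which it vanishes form a Serre subcategory $\D_0$. The function $\lambda$ descends to $\cL=(\D/\D_0)^{\mathrm{op}}$, where it vanishes only on zero objects.

Define $\Phi X=\Hom_\C(hX,-)$. This is a covariant additive functor $\A\to\cL$, and $\lambda(\Phi X)=d(hX)=\ell(X)$. In $\D$, the map $\Hom(hY,-)\to\Hom(hX,-)$ induced by $f$ has kernel $\Hom(\Coker hf,-)$. By \eqref{dformula},
\[ \lambda(\im\Phi f)=d(hY)-d(\Coker hf)=\rho(f). \]

It remains to prove exactness. Let $i:A\mono X$ and $p:X\epi B$ form an admissible sequence. If $i$ factors through $Z$, then $A\to Z$ is an admissible monic by Lemma \ref{obscure}, so $\ell(Z)\ge\ell(A)$. Therefore $\rho(i)=\ell(A)$, and dually $\rho(p)=\ell(B)$. It follows that $\lambda$ vanishes on all three homology objects of the complex $0\to\Phi A\to\Phi X\to\Phi B\to0$. Hence this complex is exact.
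\end{proof}

\begin{remark}\label{credit}
Inner rank is due to Cohn \cite{Co}, and Schofield \cite{Sch} developed it for projective modules over hereditary rings. The passage from a function satisfying \eqref{subadd} to a length category is due to Crawley-Boevey \cite{CB94}; see also \cite{Kr}. Maximising an Euler characteristic over quotients is suggested by the formula for general representations of quivers in \cite{CB96}. What we add is that admissible kernels suffice for this construction, and that the resulting functor is exact for an exact structure which need not be split.
\end{remark}

\subsection{The Jordan-H\"older AI-categories have abelian models}

\begin{theorem}\label{AImain}
Let $(\A,\E)$ have admissible kernels, and suppose that every object has a composition series. Then $(\A,\E)$ is Jordan-H\"older if and only if it has an abelian model.
\end{theorem}
\begin{proof}
One direction is Lemma \ref{easy}. Suppose that $(\A,\E)$ is Jordan-H\"older. For each isomorphism class $S$ of $\E$-simple objects, let $\Phi_S:\A\to\cL_S$ be the functor that Theorem \ref{realise} attaches to $[-:S]$. The object $\Phi_S(S)$ is simple, since $\lambda$ takes the value $1$ on it. Also $\Phi_S(X)=0$ whenever $[X:S]=0$. So the $\Phi_S$ define an exact functor $\A\to\bigoplus_S\cL_S$, to which Lemma \ref{easy} applies.
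\end{proof}

\begin{example}
Let $R$ be a semifir, that is, a non-zero ring whose finitely generated right ideals are free of unique rank. The finitely generated free modules, with the split exact structure, have admissible kernels. They form a Jordan-H\"older category with the single simple object $R$. Only zero maps have inner rank $0$, so $R\to\End(\Phi R)$ is injective. Its target is a skew field by Schur's lemma. We recover Cohn's theorem \cite{Co} that semifirs embed in skew fields.
\end{example}

\subsection{The Jordan-H\"older torsion-free classes}

Let $\F$ be a torsion-free class in an abelian length category $\cL$, that is, a full subcategory closed under subobjects and extensions. With the induced exact structure it is an AI-category \cite{Ru}. We call its simple objects \emph{$\F$-simple}. Quotients, radicals and lengths are taken in $\cL$. An object is \emph{local} if it has a unique maximal subobject.

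\begin{theorem}\label{torf}
The following are equivalent:
\begin{enumerate}
\item[a)] $\F$ is Jordan-H\"older;
\item[b)] non-isomorphic $\F$-simple objects have no common non-zero quotient;
\item[c)] the $\F$-simple objects are local, and non-isomorphic ones have non-isomorphic tops;
\item[d)] the isomorphism classes of $\F$-simple objects are linearly independent in $K_0(\cL)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with an observation. Let $L$ be a composition factor in $\cL$ of some $X\in\F$. A subobject of $X$ which is minimal among those mapping onto $L$ is local, with top $L$. It lies in $\F$, so it has an $\F$-simple quotient. Thus $L$ is the top of a local $\F$-simple object whose length is at most that of $X$.

a)$\Rightarrow$b). Let $S$ and $S'$ be $\F$-simple with a common quotient $L\neq0$. The pullback $X=S\times_LS'$ lies in $\F$ and maps onto $S$, so $[X:S]>0$. It also maps onto $S'$, with kernel a proper subobject $K$ of $S$. Comparing lengths gives $[K:S]=0$. Hence $S\cong S'$.

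b)$\Rightarrow$c). Let $L$ be a simple quotient of an $\F$-simple object $S$. The observation gives a local $\F$-simple object with top $L$, and by b) it is isomorphic to $S$. The statement on tops is part of b).

c)$\Rightarrow$d). Apply the observation to $\rad S$. It shows that $[S]$ is the class of the top of $S$ plus a sum of classes of tops of shorter $\F$-simple objects. This triangularity gives linear independence.

d)$\Rightarrow$a). The class of $X$ in $K_0(\cL)$ determines the multiplicities in any composition series of $X$ in $\F$.
\end{proof}

Write $\Filt\cS$ for the extension closure of a set of objects $\cS$.

\begin{cor}
The map $\cS\mapsto\Filt\cS$ is a bijection onto the Jordan-H\"older torsion-free classes of $\cL$ from the sets $\cS$ of isomorphism classes of local objects which have pairwise non-isomorphic tops and satisfy $\rad S\in\Filt\cS$ for all $S\in\cS$.
\end{cor}
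\begin{proof}
By Theorem \ref{torf}, the simple objects of a Jordan-H\"older torsion-free class form such a set, and they generate it under extensions.

Conversely, let $\cS$ be given. Every proper subobject of $S\in\cS$ lies in $\rad S$, so induction on length shows that $\F=\Filt\cS$ is closed under subobjects. Each $\F$-simple object lies in $\cS$. An $\F$-simple quotient of $S\in\cS$ therefore lies in $\cS$ and has the same top as $S$, so it is $S$. Thus $\cS$ is the set of $\F$-simple objects, and Theorem \ref{torf} applies.
\end{proof}

\section{The hereditary exact categories}\label{sec:her}

In this section $k$ is an algebraically closed field, $D=\Hom_k(-,k)$, and $(\A,\E)$ is a $k$-linear Hom-finite Krull-Schmidt exact category. We assume that it is \emph{hereditary}, meaning that $\Ext^2_\E=0$.

Until Section \ref{sec:bocs} we also assume that there is a projective generator $P$, which we take to be basic. Put $\Lambda=\End(P)$. The functor $\Hom(P,-)$ identifies $(\A,\E)$ with a resolving subcategory of $\md\Lambda$, carrying the induced exact structure \cite[Section 2]{En17}. So $\A$ contains the projective modules, and it is closed under extensions, summands and kernels of surjections. Its objects have projective dimension at most one. They have composition series because they are finite-dimensional.

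Let $P_1,\dots,P_n$ be the indecomposable projective $\Lambda$-modules. Let $L_i$ be the top of $P_i$, and let $I_i$ be the injective hull of $L_i$.

\subsection{The simple objects}

Part a) of the next lemma is the counting argument of \cite{En22}.

\begin{lemma}\label{simples}
Let $(\A,\E)$ be Jordan-H\"older.
\begin{enumerate}
\item[a)] There are exactly $n$ $\E$-simple objects $S_1,\dots,S_n$. They occur in admissible sequences $\Omega_i\mono P_i\overset{p_i}{\epi}S_i$, where $\Omega_i\subseteq\rad P_i$ is projective.
\item[b)] $[P_j:S_j]=1$ for all $j$.
\item[c)] If $U$ is projective and $m=[U:S_j]$, there is an admissible monic $P_j^m\mono U$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) The $P_i$ generate the Grothendieck group of $(\A,\E)$, so there are at most $n$ $\E$-simple objects. Each $P_i$ has an $\E$-simple quotient $S_i$, and these have distinct tops. The kernels are projective because $(\A,\E)$ is hereditary.

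b) Let $\ell$ denote the length of a composition series in $\A$. Every summand $P_l$ of $\Omega_i$ has $\ell(P_l)<\ell(P_i)$. By induction on $\ell(P_i)$, it follows that $[P_i:S_j]\ne0$ implies $\ell(P_j)\le\ell(P_i)$. Hence $[\Omega_j:S_j]=0$.

c) We may assume $U=P_i$, and we use induction on $\ell(P_i)$. For $i=j$ the claim follows from b). Otherwise $m=[\Omega_i:S_j]$, and we take the composite $P_j^m\mono\Omega_i\mono P_i$.
\end{proof}

\subsection{The costandard modules}

Suppose that $(\A,\E)$ is Jordan-H\"older, and fix $j$. The submodule $N=L_j$ of $I_j$ satisfies
\begin{equation}\label{dual}
\dim\Hom(S_i,N)=\delta_{ij}\quad\text{for all }i.
\end{equation}
Choose a submodule $N\subseteq I_j$ which is \emph{maximal} subject to \eqref{dual}. We will show that $\Hom(-,N)$ is exact on $\A$.

Left exactness gives
\begin{equation}\label{bound}
\dim\Hom(X,N)\le[X:S_j]\quad\text{for all }X\in\A.
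\end{equation}
By Lemma \ref{simples} b), the space $\Hom(P_j,N)$ is therefore spanned by the map $\sigma:P_j\to L_j\subseteq N$.

For a projective module $U$, call $\varphi:P_j\to U$ \emph{null} if $g\varphi=0$ for all $g:U\to N$. The null maps form the right kernel of the composition pairing
\begin{equation}\label{pairing}
\Hom(U,N)\times\Hom(P_j,U)\longrightarrow k\sigma.
\end{equation}
A null map stays null after composition with any map to a projective module. A map into a direct sum is null if and only if its components are null.

\begin{proposition}\label{key}
No admissible monic from $P_j$ to a projective module is null.
\end{proposition}
\begin{proof}
Assume that a null admissible monic exists. We will enlarge $N$ while preserving \eqref{dual}.

\emph{Step 1: a universal null map.} Choose bases of the spaces of null maps $P_j\to P_l$ for $1\le l\le n$. Together they give a null map $u:P_j\to U$ through which every null map factors. Among all null maps with this property, choose $u$ so that $\dim U$ is minimal. We claim:
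\begin{equation}\label{minimal}
\text{if }u=su'\text{ and }u'\text{ is null, then }s\text{ is surjective.}
\end{equation}
Indeed, $u'=s'u$ for some $s'$, so $ss'u=u$. By Fitting's lemma, $U_0=\im(ss')^r$ is a summand of $U$ for large $r$. It contains the image of $u$. The induced map $P_j\to U_0$ is null, and $u$ factors through it. Minimality gives $U_0=U$, which proves \eqref{minimal}.

\emph{Step 2: a component of $u$.} Our null admissible monic factors through $u$, so $u$ is an admissible monic by Lemma \ref{obscure}. It is not invertible, because it is null and $\sigma\ne0$. Thus $\Coker u$ is a non-zero object of $\A$, and it maps onto some $S_i$. Since $p_i$ is a projective cover, we can write $U=U_1\oplus P_i$ so that the resulting surjection $U\to S_i$ is $(0,p_i)$. Write $u=(u_1,u_2)$ accordingly. Both components are null, and $p_iu_2=0$. In particular $u_2$ takes values in $\rad P_i$.

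\emph{Step 3: a map on the radical which detects $u_2$.} Let $\pi:U'\to\rad P_i$ be a projective cover. In the space $V=\Hom(P_j,U')$, let $V_0$ be the subspace of null maps and let $V_1=\Hom(P_j,\Ker\pi)$. Choose $w_0\in V$ with $\pi w_0=u_2$.

For each $w\in w_0+V_1$, the map $u$ is the composite of $(u_1,w)$ with the map $1\oplus\pi:U_1\oplus U'\to U_1\oplus P_i$, which is not surjective. By \eqref{minimal}, $(u_1,w)$ is not null, and hence $w$ is not null. This shows that $w_0\notin V_0+V_1$.

Every linear form on $V$ vanishing on $V_0$ arises from the pairing \eqref{pairing}. So there is $g':U'\to N$ with $g'w_0=\sigma$ and $g'V_1=0$. Since $P_j$ is projective, the second equation says that $g'(\Ker\pi)$ has no composition factor $L_j$. Every non-zero submodule of $I_j$ contains $L_j$, so $g'(\Ker\pi)=0$. Therefore $g'$ induces a map
\[ g:\rad P_i\to N\qquad\text{with}\qquad gu_2=\sigma. \]

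\emph{Step 4: enlarging $N$.} Extend $g$ to $\hat g:P_i\to I_j$, and put $N^+=N+\im\hat g$. The image of $\hat g$ is not contained in $N$, because $u_2$ is null and $\hat gu_2\neq0$. On the other hand $\hat g(\rad P_i)\subseteq N$. Hence $N^+/N\cong L_i$.

Suppose that some $t:S_l\to N^+$ has image not contained in $N$. Then $S_l$ maps onto $L_i$, so $l=i$. As $\Hom(P_i,L_i)=k$, we may rescale $t$ so that $\hat g-tp_i$ takes values in $N$. But then
\[ (\hat g-tp_i)u_2=\sigma\ne0, \]
although $u_2$ is null. So $\Hom(S_l,N^+)=\Hom(S_l,N)$ for all $l$. Thus $N^+$ satisfies \eqref{dual}, which contradicts the maximality of $N$.
\end{proof}

\begin{theorem}\label{hermain}
Let $(\A,\E)$ be a hereditary Hom-finite Krull-Schmidt exact category over $k$ with a projective generator. The following are equivalent:
\begin{enumerate}
\item[a)] $(\A,\E)$ is Jordan-H\"older;
\item[b)] there are exactly $n$ $\E$-simple objects $S_1,\dots,S_n$, and there are $N_1,\dots,N_n\in\md\Lambda$ with $\dim\Hom(S_i,N_j)=\delta_{ij}$ and $\Ext^1_\Lambda(S_i,N_j)=0$ for all $i,j$;
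\item[c)] $(\A,\E)$ has an abelian model with values in $(\md k)^n$;
\item[d)] $(\A,\E)$ has an abelian model.
\end{enumerate}
In this case $[X:S_j]=\dim\Hom(X,N_j)$ for all $X\in\A$. In particular BGG reciprocity holds: $[P_i:S_j]$ is the multiplicity of $L_i$ as a composition factor of $N_j$.
\end{theorem}
\begin{proof}
a)$\Rightarrow$b). Let $N_j$ be the module $N$ chosen above. Let $U$ be projective, put $m=[U:S_j]$, and choose $\iota:P_j^m\mono U$ as in Lemma \ref{simples} c). Each non-zero $c\in k^m$ defines a section $c:P_j\to P_j^m$. Then $\iota c$ is an admissible monic, so it is not null by Proposition \ref{key}. This says that no non-zero linear form vanishes on the image of
\[ \Hom(\iota,N_j):\Hom(U,N_j)\longrightarrow\Hom(P_j^m,N_j)=k^m. \]
So this map is surjective, and \eqref{bound} gives $\dim\Hom(U,N_j)=[U:S_j]$. Apply this to the projective modules $P_i$ and $\Omega_i$. The exact sequence
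\[ 0\to\Hom(S_i,N_j)\to\Hom(P_i,N_j)\to\Hom(\Omega_i,N_j)\to\Ext^1_\Lambda(S_i,N_j)\to0 \]
yields $\dim\Ext^1_\Lambda(S_i,N_j)=\delta_{ij}-[P_i:S_j]+[\Omega_i:S_j]=0$.

b)$\Rightarrow$c). Induction along a composition series gives $\Ext^1_\Lambda(X,N_j)=0$ for all $X\in\A$. So $X\mapsto(D\Hom(X,N_j))_j$ is exact, and it is an abelian model. This also proves the formulas for the multiplicities.

The implication c)$\Rightarrow$d) is trivial, and d)$\Rightarrow$a) is Lemma \ref{easy}.
\end{proof}

\begin{example}
Over the Kronecker quiver, let $S$ be the simple projective module, and let $R_\lambda$, for $\lambda\in\mathbb P^1(k)$, be the simple regular modules. The category $\A=\Filt\{S,R_\lambda\}$ consists of the direct sums of preprojective modules and modules in the tube of $R_\lambda$. It is hereditary, it has a projective generator, and it is Jordan-H\"older. Both $\Hom(S,R_\lambda)$ and $\Ext^1(R_\lambda,S)$ are non-zero, so no order makes $S$ and $R_\lambda$ the standard objects of a stratification.

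For $R_\lambda$, the module in b) can be taken to be the simple injective. For $S$, it can be taken to be $R_\mu$ for any $\mu\ne\lambda$. Thus the costandard modules need not be unique.
\end{example}

\begin{remark}
By duality, a) and d) remain equivalent if $\A$ has an injective cogenerator instead of a projective generator. We do not know whether they are equivalent when it has neither.
\end{remark}

\subsection{Quivers and bocses}\label{sec:bocs}

We no longer assume a projective generator. Suppose instead that there are finitely many $\E$-simple objects $S_1,\dots,S_n$, and that the numbers $a_{il}=\dim\Ext^1_\E(S_i,S_l)$ are finite. The \emph{Ext-quiver} $Q$ has $a_{il}$ arrows $i\to l$. Put $H=kQ$, with these arrows lying in $e_iHe_l$.

\begin{cor}\label{bocs}
Suppose that $Q$ has no oriented cycle. Then $(\A,\E)$ is Jordan-H\"older if and only if it is equivalent, as an exact category, to the full subcategory
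\[ \{M\otimes_HR\mid M\in\md H\}\subseteq\md R \]
for a finite-dimensional algebra $R\supseteq H$ with the following properties:
\begin{enumerate}
\item[(B1)] $R$ is projective as a left $H$-module;
\item[(B2)] the maps $\Ext^1_H(M,M')\to\Ext^1_R(M\otimes_HR,M'\otimes_HR)$ are surjective;
\item[(B3)] $R=H\oplus K$ for a left ideal $K$ of $R$ with $Ke_j\subseteq K$ for all $j$.
\end{enumerate}
\end{cor}
\begin{proof}
Write $E_i$ for the simple $H$-modules.

Suppose that $R$ is given. The functor $-\otimes_R(Re_j/Ke_j)$ sends $M\otimes_HR$ to $Me_j$, naturally in $M$. By (B2), it is exact on the category of induced modules. It follows from this and (B1) that the simple objects of that category are the $E_i\otimes_HR$, and that every object has a composition series. These $n$ functors form an abelian model, so Lemma \ref{easy} applies.

Conversely, let $(\A,\E)$ be Jordan-H\"older. Starting at the sinks of $Q$, we construct admissible sequences
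\begin{equation}\label{univ}
\textstyle\bigoplus_l U_l^{a_{il}}\mono U_i\epi S_i
\end{equation}
by lifting the universal class in $\Ext^1_\E(S_i,\bigoplus_lS_l^{a_{il}})$. The lift exists because $\Ext^2_\E=0$. By construction, the connecting maps to the spaces $\Ext^1_\E(S_i,S_l)$ are surjective. So $\Ext^1_\E(U_i,S_l)=0$ for all $l$, by induction. Hence $U=\bigoplus_iU_i$ is a projective generator. Put $R=\End(U)$ and regard $\A$ as a subcategory of $\md R$.

The components of the monics in \eqref{univ} define a homomorphism $H\to R$. The functor $-\otimes_HR$ turns the standard projective resolution of $E_i$ into \eqref{univ}. Thus $E_i\otimes_HR\cong S_i$ and $\Tor_1^H(E_i,R)=0$, which gives (B1).

Property (B2) holds for simple $M$ and $M'$ by construction. It follows in general by induction on their lengths, because $\Ext^1_H$ is right exact in each variable. So the induced modules are closed under extensions, and they form $\Filt\{S_1,\dots,S_n\}=\A$.

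Finally, Theorem \ref{hermain} and Morita equivalence provide $R$-modules $N_j$. By adjunction and (B1), we have $\dim\Hom_H(E_i,N_j)=\delta_{ij}$ and $\Ext^1_H(E_i,N_j)=0$. So $N_j$ restricts to the injective hull of $E_j$, and the left $R$-module $DN_j$ restricts to $He_j$. Acting on the generator $e_j$ gives an $R$-linear map $Re_j\to DN_j$ whose composite with $He_j\to Re_j$ is bijective. Hence $H\to R$ is injective. The direct sum $K$ of the kernels of these maps satisfies (B3).
\end{proof}

\begin{remark}
Conditions (B1) and (B2) are modelled on homological exact Borel subalgebras, and (B3) is normality. Under the duality between ring extensions and corings \cite{BKK}, the induced modules form the module category of a bocs over $kQ$, and (B3) supplies a group-like element. For quasi-hereditary algebras the group-like element comes from the costandard modules \cite{Con}, which the order provides. Here it comes from Proposition \ref{key}.
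\end{remark}

\section{Limits of the theory}\label{sec:limits}

We use the standard fact that the short exact sequences of modules on which a fixed functor $\Hom(M,-)$ or $\Hom(-,M)$ is exact form an exact structure; see \cite{DRSS}.

\subsection{A Jordan-H\"older category without an abelian model}

Let $Q$ be the quiver $1\to2\to3$, and let $[a,b]$ be the indecomposable representation with top at $a$ and socle at $b$. Let $r(X)$ be the rank of the composite $X_1\to X_3$. Since $\dim\Hom([1,2],X)=\dim X_1-r(X)$, the short exact sequences on which $r$ is additive form an exact structure $\E$ on $\rep Q$.

\begin{proposition}\label{nomodel}
The exact category $(\rep Q,\E)$ is Jordan-H\"older and has global dimension two. It has no abelian model.
\end{proposition}
\begin{proof}
The sequences
\[ [3,3]\mono[2,3]\epi[2,2]\qquad\text{and}\qquad[2,2]\mono[1,2]\epi[1,1] \]
are admissible. The function $r$ vanishes on all proper subobjects and proper quotients of $[1,3]$. So the $\E$-simple objects are $[1,3]$ and the three $[i,i]$. Their multiplicities are given by the additive functions $r(X)$ and $\dim X_i-r(X)$, which proves the Jordan-H\"older property. The indecomposable $\E$-projective objects are $[3,3]$, $[2,3]$, $[1,3]$ and $[1,2]$. The two sequences above then show that the global dimension is two.

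The composite $f:[2,3]\epi[2,2]\mono[1,2]$ factors through $[1,3]$. For an abelian model $\Phi$, the simple object $\Phi[2,2]=\im\Phi f$ would therefore be a subquotient of the simple object $\Phi[1,3]$. This is impossible, since the two are not isomorphic.
\end{proof}

By \cite[Section 6]{BHT}, this exact structure is Artin-Wedderburn. So the Artin-Wedderburn property gives instances of the Jordan-H\"older property that no abelian model explains.

\subsection{The Jordan-H\"older property is undecidable}

Let $k$ be $\mathbb Q$ or a finite field, and let $Q$ be the quiver with three arrows $a,b,c:1\to2$. For a short exact sequence $\xi$ in $\rep Q$, let $\E(\xi)$ be the smallest exact structure containing $\xi$.

\begin{theorem}\label{undec}
There is no algorithm which, given $\xi$, decides whether $(\rep Q,\E(\xi))$ is Jordan-H\"older.
\end{theorem}

The proof uses the classical encoding of word problems in modules \cite[Chapter 17]{Pr}. It also uses the principle that an exact structure is controlled by its infinite-dimensional injective objects \cite{Scl}; we prove the case that we need.

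\begin{proof}
Fix a finitely presented torsion-free group $G$ with two generators $x,y$ and unsolvable word problem \cite[Sections IV.3 and IV.7]{LS}. Let $w$ be a word in the generators. Let $\W_w$ be the class of representations $W$ of $Q$, of any dimension, such that:
\begin{itemize}
\item the maps $a,b,c$ are bijective;
\item the operators $x=a^{-1}b$ and $y=a^{-1}c$ on $W_1$ satisfy the relations of $G$;
\item the operator $w-1$ is injective on $W_1$.
\end{itemize}
If $w=1$ in $G$, then $\W_w$ contains only $0$. Otherwise $w$ has infinite order, and $kG$ gives a non-zero member.

Each of these finitely many conditions says that every solution in $W$ of one finite homogeneous linear system extends to a solution of a larger one. For example, $v'=xv$ is expressed by $av'=bv$, and a word is expressed by a chain of such equations. A finite system is a presentation of a finite-dimensional representation. Taking direct sums, we can thus compute from $w$ a morphism $f:A\to B$ in $\rep Q$ such that $W\in\W_w$ if and only if $\Hom(f,W)$ is surjective. Choose an embedding $\iota:A\to I$ in a finite-dimensional injective representation. Let $\zeta$ be the short exact sequence whose monic is $(f,\iota):A\to B\oplus I$.

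Let $T$ be the representation $k^2\to k$ with $a=0$, $b=(1\;0)$ and $c=(0\;1)$. The two basis vectors generate non-isomorphic subrepresentations $T_b$ and $T_c$ of dimension vector $(1,1)$. Writing $L_1,L_2$ for the simple representations, we have sequences
\[ \eta_b:\ 0\to T_b\to T\to L_1\to0,\qquad\eta_c:\ 0\to T_c\to T\to L_1\to0. \]
Put $\xi=\zeta\oplus\eta_b\oplus\eta_c$ and $\E=\E(\xi)$. All three summands lie in $\E$ by \cite[Corollary 2.18]{Bu}. We show that $\E$ is Jordan-H\"older if and only if $w=1$ in $G$.

Suppose that $w\ne1$, and choose $0\ne W\in\W_w$. Both $T_b$ and $T_c$ are generated by a vector killed by $a$, so they have no non-zero map to $W$. Hence $\Hom(-,W)$ is exact on $\xi$, and therefore on all sequences in $\E$. The only non-zero proper subrepresentation of $T_b$ or $T_c$ is $L_2$, and $\Hom(L_2,W)\ne0$. So $T_b$ and $T_c$ are $\E$-simple. The sequences $\eta_b$ and $\eta_c$ now give inequivalent composition series of $T$.

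Suppose that $w=1$. We first show that every representation $W$ for which $\Hom(\zeta,W)$ is exact is injective. Since $kQ$ is hereditary and noetherian, the sum of all images of injective representations in $W$ is injective. It has a complement $W'$, and $\Hom(I,W')=0$. Then $\Hom(f,W')$ is surjective. So $W'\in\W_w$, which means that $W'=0$.

Now let $X\to Y$ be any monomorphism in $\rep Q$. Put $X_0=X$. Given $X_t$, a basis of $\Hom(A,X_t)$ defines a map $A^d\to X_t$. Pushing out $\zeta^{\oplus d}$ along it gives an admissible monic $X_t\mono X_{t+1}$. Every map from $A$ to $W=\bigcup_tX_t$ extends to $B\oplus I$, so $W$ is injective. Hence $X\to W$ extends to $Y$, and the extension takes values in some $X_t$. The admissible monic $X\mono X_t$ thus factors through $X\to Y$, which is admissible by Lemma \ref{obscure}. So $\E$ consists of all short exact sequences, and it is Jordan-H\"older.
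\end{proof}

\end{document}
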